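# Optimal class-number modules for all finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Duncan and Mertens attach to a finite group $G$ an integer $\mathsf c(G)$. It determines which multiples of the Hurwitz class numbers are the dimensions of an optimal graded $G$-module. They computed it for groups of prime order and for $M_{11}$. For every finite group, we determine its odd part exactly and its 2-part up to a factor of at most 4. We obtain the exact value for all groups of prime-power order, the simple groups $SL_2(2^n)$, the Mathieu groups and the Monster.

## 1. Results

Let $\mathbb J(N)\supset J(N)\supset S(N)$ be the spaces of holomorphic mock Jacobi forms, Jacobi forms and Jacobi cusp forms of weight 2 and index 1 for $\Gamma_0(N)$. Write $\phi=\sum a_\phi(r^2-4n)q^ny^r$. The space $\mathbb J(1)$ is spanned by the form $\mathcal H$ whose coefficients are the Hurwitz class numbers $H(D)$, with $H(0)=-1/12$.

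Following [CDM1], a form $\phi\in\mathbb J(N)$ is *$k$-optimal of level $N$* if $a_\phi(0)=-k$ and its completed theta coefficients vanish at every cusp other than $\infty$. A *$k$-optimal module* for $G$ is a family $(\phi_g)_{g\in G}$ such that:

- $\phi_g$ is $k$-optimal of level $o(g)$, the order of $g$;
- for each $D$, the function $g\mapsto a_{\phi_g}(D)$ lies in the ring $\mathrm{Ch}(G)$ of virtual characters.

Such modules exist exactly when $k$ is a multiple of an integer $\mathsf c(G)$, denoted $\mathrm c^{\rm opt}_{2,1}(G)$ in [CDM1]. They then form a torsor under the lattice of those $\lambda\in S(|G|)_{\mathbb Z}\otimes \mathrm{Ch}(G)$ with $\lambda_g\in S(o(g))$ for all $g$ [CDM1, §3.3]. The problem is therefore to find $\mathsf c(G)$.

**Previous results.** The main theorem of [CDM1] gives $\mathsf c(\mathbb Z/p)=\operatorname{num}\frac{p+1}6$ for $p$ prime. That paper asks for other groups, in particular for infinite families of non-abelian simple groups. The sequel [CDM2] proves $\mathsf c(M_{11})=2$. I know of no other cases in the literature.

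**New results.** Let $\sigma$ be the sum-of-divisors function, and put
$$\beta(g)=\begin{cases}1/\sigma(o(g))&\text{if }o(g)\text{ is square-free},\\0&\text{otherwise.}\end{cases}$$
Let $\mathsf d(G)$ be the least positive integer with $\mathsf d(G)\beta\in\mathrm{Ch}(G)$.

This integer is explicit. Call a group *of maximal class* if it is a dihedral, semidihedral or quaternion 2-group of order at least 8. For a $p$-group $P$, put $\varepsilon(P)=1$ if $P=1$, put $\varepsilon(P)=|P|/4$ if $P$ is of maximal class, and put $\varepsilon(P)=|P|/p$ otherwise. Let $\Sigma_p$ be the set of $s\in G$ of square-free order prime to $p$, and let $P_s$ be a Sylow $p$-subgroup of $C_G(s)$. We show in §3 that
$$\operatorname{ord}_p\mathsf d(G)=\max_{s\in\Sigma_p}\operatorname{ord}_p\big(\sigma(o(s))\,\varepsilon(P_s)\big).\tag{1}$$

Call $G$ *exceptional* if a Sylow 3-subgroup has exponent 3 and centralises an element of prime order other than 3. For $s\in\Sigma_2$, put $\nu(s)=2$ if $s=1$, put $\nu(s)=0$ if $o(s)$ is a product of two or more primes all $\equiv1\pmod 4$, and put $\nu(s)=1$ otherwise.

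**Theorem A.** *Let $G$ be any finite group, and write $\mathsf c=\mathsf c(G)$, $\mathsf d=\mathsf d(G)$.*

*(a) We have $\mathsf c\mid\mathsf d\mid12\,\mathsf c$. In particular, (1) gives $\operatorname{ord}_p\mathsf c$ for every $p\ge5$.*

*(b) We have*
$$\operatorname{ord}_3\mathsf c=\begin{cases}\max\{\operatorname{ord}_3\mathsf d-1,\ \operatorname{ord}_3|G|-1\}&\text{if $G$ is exceptional},\\ \max\{\operatorname{ord}_3\mathsf d-1,\ 0\}&\text{otherwise.}\end{cases}$$

*(c) With $s$ running over $\Sigma_2$,*
$$\max_s\{0,\ \operatorname{ord}_2\mathsf d-2,\ \operatorname{ord}_2\sigma(o(s))-1\}\le\operatorname{ord}_2\mathsf c\le\max_s\{0,\ \operatorname{ord}_2(\sigma(o(s))\varepsilon(P_s))-\nu(s)\}.$$

The bounds in (c) do not always agree, and I do not determine the 2-part in general. They agree in the following cases. Put $\iota(N)=N\prod_{\ell\mid N}(1+1/\ell)$; throughout, $\ell$ denotes a prime.

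**Corollary B.**

1. *Let $|G|=p^n>1$. If $p$ is odd, then $\mathsf c(G)=\operatorname{num}\frac{(p+1)p^{n-1}}6$. If $p=2$, then $\mathsf c(G)=\max(1,2^{n-4})$ for $G$ of maximal class, and $\mathsf c(G)=\max(1,2^{n-3})$ otherwise.*
2. *The odd part of $\mathsf c(\mathbb Z/N)$ is that of $\operatorname{num}\frac{\iota(N)}6$. The two numbers are equal if $4\nmid N$ and $N$ has a prime factor $\equiv3\pmod4$.*
3. *For $n\ge2$,*
$$\mathsf c(SL_2(2^n))=\operatorname{lcm}\Big(\operatorname{num}\tfrac{2^n}8,\ \operatorname{num}\tfrac{\iota(2^n-1)}6,\ \operatorname{num}\tfrac{\iota(2^n+1)}6\Big).$$
4. *For $M_{11},M_{12},M_{22},M_{23},M_{24}$ the values are $2,24,16,16,384$. For the Monster the value is $2^{43}3^{18}5^87^5\cdot11\cdot13^2$.*

In particular, the extension to $M_{23}$ announced in [CDM1, §1.3] cannot be optimal in the above sense when $k=4$.

The proof needs the following result on class numbers $h_\Delta$.

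**Theorem C.** *Let $p$ be an odd prime and let $M$ be square-free and prime to $p$. There is a fundamental discriminant $\Delta<-4$ with $M\mid\Delta$ and $p\nmid h_\Delta$.*

This was known for $p=3$ [NH], and for odd $M$ with no prime factor $\equiv1\pmod p$ [Wi].

## 2. Boundary values

Put $\mathbf e(x)=e^{2\pi ix}$. For $r=0,1$, let
$$\theta_r=\sum_{n\equiv r\,(2)}q^{n^2/4},\qquad h_r=\sum_{D\equiv r\,(4)}a_\phi(D)q^{-D/4}.$$
Let $\hat h$ be the harmonic completion of $h=(h_0,h_1)$. Write $\|$ for the weight $3/2$ action of $SL_2(\mathbb Z)$ whose multiplier is the complex conjugate of that of $\theta=(\theta_0,\theta_1)$. For $\phi\in\mathbb J(N)$, the vector $\hat h$ is fixed by $\Gamma_0(N)$.

We say that $\phi$ has *boundary* $v:\mathbb Z\to\mathbb C$ if $\hat h\|\gamma\to(-v(c),0)$ at $i\infty$ for every $\gamma\in SL_2(\mathbb Z)$ with bottom row $(c,d)$. Let $\delta_N$ be the indicator function of $N\mathbb Z$. Then $k$-optimal of level $N$ means boundary $k\delta_N$.

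A form with boundary 0 is a cusp form [CDM1, §3.3]. If $\phi$ has boundary $v$ and $x\in\mathbb Q$ has denominator $c$, the transformation laws give
$$\lim_{t\to0^+}t^{3/2}\hat h(x+it)=\frac{v(c)}c\ \overline{\lim_{t\to0^+}t^{1/2}\theta(x+it)}.\tag{2}$$

For square-free $N$, let $R_N$ be the 1-optimal form of [CDM1, Proposition 3.4.2]. Thus $R_1=12\mathcal H$. Unwinding its definition gives, for $D<0$,
$$a_{R_N}(D)=\sum_Q\frac{12}{w_Q}\prod_{\ell\mid N}r_\ell(Q),\qquad r_\ell(Q)=1-\frac{\ell\,(\ell+1-n_\ell(Q))}{\ell^2-1}.\tag{3}$$
Here $Q$ runs over the classes of positive definite integral binary forms of discriminant $D$. The number $w_Q\in\{1,2,3\}$ is the order of the stabiliser of $Q$ in $PSL_2(\mathbb Z)$, and $n_\ell(Q)$ counts the zeros of $Q$ on $\mathbb P^1(\mathbb F_\ell)$.

Let $V_\ell\phi$ have coefficients $a_\phi(D/\ell^2)$, and let $\pi_\ell\phi$ be the part of $\phi$ supported on $\ell\mid D$.

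**Lemma 1.** *Let $\phi$ be $k$-optimal of level $N$, and let $\ell\mid N$. Then $V_\ell\phi$ is $k$-optimal of level $N\ell^2$. If $\ell^2\nmid N$, then $\pi_\ell\phi$ is $k$-optimal of level $N\ell$.*

*Proof.* The map $\phi\mapsto f=\hat h_0(4\tau)+\hat h_1(4\tau)$ identifies $\mathbb J(N)$ with the harmonic plus-space forms on $\Gamma_0(4N)$ that are bounded at the cusps. To check surjectivity, let $\Gamma=\Gamma_0(N)\cap\Gamma^0(4)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $\gamma\in\Gamma$, modularity of $f$ says that $g=\hat h\|\gamma-\hat h$ satisfies $g_0+g_1=0$. Since $T^2$ normalises $\Gamma$, the same holds for $g\|T^2$, so $g_0-g_1=0$. Thus $g=0$. Finally, $\Gamma$ and $T$ generate $\Gamma_0(N)$.

The claims about levels now follow from the usual properties of the operators $U$ and $V$ [Sh, §1].

Put $A(x)=\lim t^{3/2}f(x+it)$. Optimality of level $N$ is equivalent to $A(x)=0$ whenever $N\nmid\operatorname{den}(4x)$. This proves the claim for $V_\ell$.

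For $\pi_\ell$, we need $\sum_{j\bmod\ell}A(x+j/\ell)=0$ when $N\ell\nmid\operatorname{den}(4x)$. All terms vanish if $\ell^2\mid\operatorname{den}(4x)$, so assume otherwise. By (2), $A(x)$ is a constant times $\delta_N(c)c^{-1}\mathcal G(x)$, where $c=\operatorname{den}(4x)$ and $\mathcal G(x)$ is the mean of $\mathbf e(-n^2x)$ over $n\in\mathbb Z$. For odd $\ell$, the surviving terms cancel because $\mathcal G(a/\ell)=(\frac a\ell)\mathcal G(1/\ell)$. For $\ell=2$, they cancel because $\mathcal G(a/8)=\frac12\mathbf e(-a/8)$ for odd $a$. ∎

For general $N$, define $R_N$ by applying these operators to $R_{\operatorname{rad}N}$. In particular, $R_{p^2}=\pi_pR_p$ and $R_{p^{n+2}}=V_pR_{p^n}$ for $n\ge1$. Every $k$-optimal form of level $N$ lies in $kR_N+S(N)$.

Call a form *$p$-integral* if its multiple by some integer prime to $p$ has integer coefficients.

## 3. Characters

Let $P$ be a $p$-group of order $p^n$, and write $\mathrm{Ch}_p(P)=\mathrm{Ch}(P)\otimes\mathbb Z_{(p)}$. Let $1_j$ be the indicator function of $\{u:u^{p^j}=1\}$. A theorem of Frobenius [Se1, §11.2] says that
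$$p^{n-j}1_j\in\mathrm{Ch}(P)\qquad(0\le j\le n).\tag{4}$$
We regard a sequence $x=(x_j)_{j\ge0}$ as the function on $P$ with value $x_j$ on elements of order $p^j$. Then
$$x=x_n+\sum_{j<n}(x_j-x_{j+1})1_j.\tag{5}$$

If $P$ is of maximal class, then every irreducible character $\xi$ satisfies
$$\langle 2^{n-j-1}1_j,\xi\rangle\equiv\tfrac12\xi(1)\pmod{\mathbb Z}\quad\text{for }j=0,1,\text{ and for }j=2\text{ if }n\ge4.\tag{6}$$
To see this, let $C$ be a cyclic subgroup of index 2. A non-linear $\xi$ is induced from $C$, so $\sum_u1_j(u)\xi(u)$ is $0$ or $2^{j+1}$. A linear $\xi$ is trivial on $C^2$, so $C$ contributes $2^j$ to this sum. The complement of $C$ consists of two classes of size $2^{n-2}$, of elements of order 2 or 4, and contributes a multiple of $2^{j+1}$.

Call a sequence in $\mathbb Z_{(p)}$ *admissible* if $x_0\equiv x_1\pmod p$ and, when $p=2$, also $\frac12(x_0-x_1)\equiv x_1-x_2\pmod2$.

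**Lemma 2.** *If $x$ is admissible, then $\varepsilon(P)x\in\mathrm{Ch}_p(P)$. For $t\in\mathbb Q$, we have $t\beta\in\mathrm{Ch}_p(P)$ if and only if $t\in\varepsilon(P)\mathbb Z_{(p)}$.*

*Proof.* The first claim follows from (4)–(6). It applies to $(p+1)\beta=p1_0+1_1$.

For the converse we may assume $P\ne1$. In $p1_0+1_1$, a faithful irreducible character has multiplicity $p/|P|$ if $P$ is cyclic, and $4/|P|$ if $P$ is of maximal class. In all other cases $p^2$ divides $\#\{u:u^p=1\}$, by the theorems of Kulakoff and Alperin–Feit–Thompson [Be, §1]. The multiplicity of the trivial character is then a $p$-adic unit times $p/|P|$. ∎

Let $\zeta=\mathbf e(1/|G|)$ and $\mathcal O=\mathbb Z_{(p)}[\zeta]$. Brauer's induction theorem [Se1, §10] gives the following criterion.

**(Br)** A class function $f$ lies in $\mathrm{Ch}(G)\otimes\mathcal O$ if and only if, for every $s$ of order prime to $p$, the function $u\mapsto f(su)$ lies in $\mathrm{Ch}(P_s)\otimes\mathcal O$.

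A rational-valued function of $o(g)$ lies in $\mathrm{Ch}(G)\otimes\mathbb Q$. Since $\beta(su)=\beta(s)\beta(u)$, formula (1) follows from (Br) and Lemma 2.

**Lemma 3.** *The forms $R_{p^j}$ are $p$-integral. Over $\mathbb Z_{(p)}$ they satisfy*
$$R_1\equiv R_p\pmod{12p},\qquad R_p\equiv R_{p^2}\pmod{12}.$$
*For $p=2$, their coefficients with $D<0$ are even. If $k$ and $12k/\varepsilon(P)$ lie in $\mathbb Z_{(p)}$, then $u\mapsto kR_{o(u)}$ has coefficients in $\mathrm{Ch}_p(P)$.*

*Proof.* If $w_Q=p$, then $p\mid D$ and $n_p(Q)\in\{1,p+1\}$. With (3), this proves all claims but the last. It follows that $R_{p^j}-R_{p^{j+1}}$ has coefficients in $12p^{1-j}\mathbb Z_{(p)}$ for every $j$. So (4) and (5) prove the last claim, unless $P$ is of maximal class and $n\ge4$.

In that case we may take $k=2^{n-4}$. Let $b_j$ be the $D$-th coefficient of $2^{j-3}(R_{2^j}-R_{2^{j+1}})$. It is even for $j\ge3$. By (6), it suffices to show that $b_0+b_1+b_2$ is even.

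We use (3), noting that $3-n_2(Q)\equiv D\pmod 2$. For odd $D$ we get $b_0\equiv b_1\equiv H(D)$ and $b_2=0$. For even $D$ we get $b_1=0$, and each of $b_0,b_2$ is odd exactly when $-D/4$ is an odd square. ∎

## 4. Class numbers with prescribed ramification

*Proof of Theorem C.* The case $p=3$ is Lemma 4(a) below, so let $p\ge5$. Enlarging $M$, we may assume $M>4$. As in [Wi], we combine a trace formula with Galois representations.

The curve $E_t:y^2+xy=x^3+t$ has $c_4=1$ and discriminant $-t(1+432t)$. It is therefore semistable for every integer $t\ne0$. Its $j$-invariant has degree 2 in $t$, so the Galois group of its $p$-torsion over $\mathbb Q(t)$ is $GL_2(\mathbb F_p)$.

By Hilbert irreducibility in an arithmetic progression, choose $t$ such that $\bar\rho=E_t[p]$ is surjective, $p\nmid t(1+432t)$, and $\operatorname{ord}_\ell t=1$ for all $\ell\mid M$. Then $\bar\rho$ is modular and finite flat at $p$. Its conductor $N_0$ is square-free and divisible by $M$.

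We claim that there is a square-free multiple $N$ of $N_0$ such that exactly one weight 2 newform on $\Gamma_0(N)$ has residual representation $\bar\rho$, for a fixed embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$. This follows from the argument of [Kh, Theorem 1], which we recall in order to include $p=5$.

Let $\mathcal Q$ be a finite set of primes $r\nmid N_0p$ with $r\not\equiv\pm1\pmod p$ and $\bar\rho(\mathrm{Frob}_r)\sim\operatorname{diag}(r,1)$. Consider deformations with cyclotomic determinant that are flat at $p$, Steinberg at $\mathcal Q$, and minimally ramified elsewhere. The Selmer and dual Selmer groups have the same dimension.

If this dimension is positive, choose a nonzero class in each group. There is a prime $r$ as above at which both restrict nontrivially; see [FKR, §2.1], which covers image $GL_2(\mathbb F_5)$ with cyclotomic determinant. Adding $r$ to $\mathcal Q$ lowers the dimension by one [Ra]. So for some $\mathcal Q$ the deformation ring is a quotient of $\mathbb Z_p$. There is then at most one newform as claimed of level $N=N_0\prod_{r\in\mathcal Q}r$. Level raising [DT] shows that there is one.

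For $\gcd(n,N)=1$, the Eichler–Selberg formula with the Fricke involution [Po] reads
$$\operatorname{tr}\big(T_nW_N\mid S_2(\Gamma_0(N))\big)=\sigma(n)-\frac12\sum_{Nj^2<4n}H(N^2j^2-4Nn).$$
Oldforms contribute zero, since $W_N$ permutes the lines spanned by the standard old basis vectors without fixing any.

Every prime dividing $N$ ramifies in each field $\mathbb Q(\sqrt{N^2j^2-4Nn})$. Indeed, an odd prime factor of $N$ divides the radicand exactly once. If $N$ is even, a quarter of the radicand is $2$ or $3$ modulo 4.

If the theorem failed, every class number in the sum would thus be divisible by $p$. We would get
$$\sum_{f\text{ new}}\pm a_f(n)=\sigma(n)\quad\text{in }\overline{\mathbb F}_p$$
for all $n$ prime to $N$, with signs independent of $n$. The eigensystem of $\bar\rho$ occurs exactly once in this relation. This contradicts the linear independence of characters of the Hecke algebra. ∎

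**Lemma 4.** *Let $M$ be square-free.*

*(a) If $3\nmid M$, there is a fundamental $\Delta<-4$ with $M\mid\Delta$, $3\nmid h_\Delta$, and $(\frac\Delta3)$ equal to either prescribed sign.*

*(b) If $M$ is odd with $i\ge1$ prime factors, there is an odd fundamental $\Delta<-4$ with $M\mid\Delta$ and $\operatorname{ord}_2h_\Delta=i$.*

*Proof.* Part (a) follows from the Davenport–Heilbronn theorem with congruence conditions [NH].

For (b), take $\Delta=-Mr$ with $r$ a large prime and $Mr\equiv3\pmod4$. The class group has 2-rank $i$. By Rédei's theorem, it has no element of order 4 if the Rédei matrix has rank $i$. Consider the $i\times i$ block indexed by the primes dividing $M$. Its off-diagonal entries do not depend on $r$, and by Dirichlet's theorem its diagonal entries can be prescribed freely. Choose them successively so that every leading minor is nonzero. ∎

## 5. Integral forms with prescribed boundary

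Let $M$ be square-free. A function $v(c)$ depending only on $\gcd(c,M)$ is *balanced of level $M$* if $\sum_{m\mid M}\frac Mmv(m)=0$.

**Proposition 5.** *Let $\Delta<-4$ be fundamental with $M\mid\Delta$, and let $\chi=(\frac\Delta\cdot)$. For $K$ prime to $M$, put $\kappa_K(c)=\chi(f)/f$, where $f=K/\gcd(c,K)$. Let $v$ be balanced of level $M$, with $\frac Mmv(m)\in\mathbb Z$ for all $m\mid M$. Then some form in $J(MK)$ has boundary $\frac12h_\Delta v\kappa_K$ and integer coefficients for all $D<0$.*

The forms we construct are twisted Shintani lifts of paths between cusps; compare [Shi] and [FM].

*Proof.* By linearity, we may assume that $v(M)=1$, that $v(m_0)=-m_0/M$ for one proper divisor $m_0$ of $M$, and that $v$ vanishes on the other divisors. Put $N=MK$. Choose $m>0$ with $\gcd(m,M)=m_0$, divisible by $K$ and by every prime that divides $\Delta$ but not $M$. Extend $\chi$ by zero to $\mathbb Q$.

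**Step 1: genus characters.** Let $V$ be the space of rational binary forms $[A,B,C]$, with quadratic form $\mathsf q=(B^2-4AC)/4|\Delta|$. The Weil representation acts on the functions on $V$ that are supported on a lattice and periodic under a lattice. The standard generators act by $\varphi\mapsto\mathbf e(\mathsf q)\varphi$ and $\varphi\mapsto\mathbf e(-1/8)\hat\varphi$.

Factor $\chi=\prod_{\ell\mid\Delta}\chi_\ell$. For $r=0,1$, define $\varphi_r$ on integral forms with $(B^2-4AC)/\Delta\equiv r\pmod4$ to be the genus character
$$\varphi_r([A,B,C])=\prod_{\ell\mid\Delta,\ \ell\nmid A}\chi_\ell(A)\prod_{\ell\mid\Delta,\ \ell\mid A}\chi_\ell(C).$$
Put $\varphi_r=0$ elsewhere. These functions are odd. By [AE, §3], the pair $(\varphi_0,\varphi_1)$ transforms under the Weil representation by the multiplier that defines $\|$.

Put $\varphi[\lambda,\mu]([A,B,C])=\mathbf e(\mu A)\varphi([A,B,C+\lambda|\Delta|])$. Checking on the two generators gives
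$$\varphi[\lambda,\mu]\,|\,\gamma=(\varphi|\gamma)[(\lambda,\mu)\gamma].$$
Also, $\varphi_r[\lambda,\mu]$ depends only on $(\lambda,\mu)$ modulo $\mathbb Z^2$. For $\gamma$ with bottom row $(c,d)$, set
$$\varphi_{r,\gamma}=\frac1N\sum_{j\bmod N}\varphi_r[jc/N,\ jd/N].$$
For $\gamma\in\Gamma_0(N)$ this equals $\varphi_{r,1}$, which is $\varphi_r$ restricted to the forms with $N\mid A$.

**Step 2: the theta series.** For a function $F$ on $\mathbb Q$ with period $n$ and discrete support, put
$$Z(F)=\sum_{x\ne0}\operatorname{sgn}(x)F(x)|x|^{-s}\Big|_{s=0}=\sum_{0<x<n}F(x)\Big(1-\frac{2x}n\Big).$$
Then $Z(\chi)=2h_\Delta$.

The vectors $u_1=[0,0,1]$ and $u_2=-|\Delta|m^{-2}[m^2,2m,1]$ form a hyperbolic pair. Their orthogonal complement is $W=\mathbb Q[0,m,1]$. Define
$$\Theta(\varphi)=\sum_{w\in W}q^{\mathsf q(w)}\Big(\sum_{x_1x_2>0}\operatorname{sgn}(x_1)\varphi(x_1u_1+x_2u_2+w)q^{x_1x_2}+\frac12\sum_{i=1}^2Z\big(x\mapsto\varphi(xu_i+w)\big)\Big).$$
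The expression in large parentheses is Hecke's weight one Eisenstein series [He]. A partial Fourier transform in $x_2$ turns the Weil representation of the hyperbolic plane into the linear action on the indices of Hecke's series. Thus $\Theta(\varphi)$ is a finite sum of products of such series with unary theta series, and $\Theta(\varphi)|_{3/2}\gamma=\Theta(\varphi|\gamma)$.

Put $h_r=-\frac12\Theta(\varphi_{r,1})$. By Step 1, $(h\|\gamma)_r=-\frac12\Theta(\varphi_{r,\gamma})$. So $h$ defines an element of $J(N)$.

**Step 3: integrality.** We show that the non-constant coefficients of $\Theta(\varphi_{r,1})$ are even. The terms with $x_1x_2>0$ occur in equal pairs under negation. For the remaining terms, note that $B^2/\Delta\equiv0,1\pmod4$ forces $\Delta\mid B$.

A form orthogonal to $u_2$ has the shape $[Bm+tm^2,B+2tm,t]$, with discriminant $B^2$. If $\varphi_r$ is nonzero on it, then $\Delta\mid B$ and $\gcd(t,\Delta)=1$. Its first coefficient is then not divisible by $M$. So the terms with $i=2$ vanish.

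For $i=1$ and $w=z[0,m,1]$, the function inside $Z$ is either zero or $\chi(x+z)$. In the latter case $mz\in\Delta\mathbb Z$. Since $\Delta\nmid m$, the number $z$ is not an integer prime to $\Delta$. As $z$ varies, $Z(\chi(\cdot+z))$ is constant except for jumps of $\pm2$ across such integers, so its value is even. The vectors $w$ and $-w$ each contribute half of this value, which proves the claim.

**Step 4: the boundary.** Let $n\in\{0,m\}$. We evaluate $\varphi_{r,\gamma}$ at $t[n^2,2n,1]$ for $t\in\mathbb Q$. Write
$$\frac jN\equiv\frac{j'}K+\sum_{\ell\mid M}\frac{j_\ell}\ell\pmod 1,\qquad A=tn^2,\qquad t'=t+\frac{j'c|\Delta|}K.$$
The $j$-th term vanishes unless $t'\in\mathbb Z$. In that case $A\in n\mathbb Z$, and the discriminant of the shifted form, divided by $\Delta$, is $4Ajc/N$.

Since $K\mid A$ and $M$ is square-free, this number is never an odd integer. So the component $r=1$ vanishes. It lies in $4\mathbb Z$ exactly when $\ell\mid Aj_\ell c$ for every $\ell\mid M$.

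For $r=0$, the average over the $j_\ell$ is therefore a product of local factors.

- If $\ell\mid\Delta$ and $\ell\nmid M$, then $\ell\mid A$, and the factor is $\chi_\ell(t')$.
- If $\ell\mid M$ and $\ell\mid c$, averaging $\mathbf e(j_\ell dA/\ell)$ forces $\ell\mid A$. The factor is $\chi_\ell(t')$ if $\ell\mid n$, and 0 otherwise.
- Let $\ell\mid M$ and $\ell\nmid c$. If $\ell\mid A$, the average of $\chi_\ell(t'+j_\ell c|\Delta|/\ell)$ is 0, because $\chi_\ell$ is primitive. If $\ell\nmid A$, only $j_\ell=0$ contributes. So the factor is $\chi_\ell(t')/\ell$ if $\ell\nmid n$, and 0 otherwise.

Hence the value is zero unless $\gcd(c,M)=\gcd(n,M)$. In that case it is
$$\frac{\gcd(n,M)}M\cdot\frac1K\sum_{j'\bmod K}\chi\Big(t+\frac{j'c|\Delta|}K\Big)=\frac{\gcd(n,M)}M\cdot\frac{\chi(f)}f\,\chi(ft).$$
(If $\gcd(f,\Delta)>1$, both sides vanish by primitivity.) Now apply $Z$, remembering that $u_2$ is a negative multiple of $[m^2,2m,1]$. The constant term of $\Theta(\varphi_{0,\gamma})$ is $h_\Delta v(c)\kappa_K(c)$, as required. ∎

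The function $\delta_M-1/\sigma(M)$ is balanced, so it is the boundary of an element of $J(M)$. Since forms with boundary 0 are cuspidal,
$$R_M\in\frac{12}{\sigma(M)}\mathcal H+J(M)\qquad(M\text{ square-free}).\tag{7}$$

## 6. The upper bounds

Fix a prime $p$ and a square-free $M$ prime to $p$. A *tower* for a function $v$ of $\gcd(c,M)$ is a sequence of $p$-integral forms $F_n\in\mathbb J(Mp^n)$, $n\ge0$, with two properties: $F_n$ has boundary $v\delta_{p^n}$, and each coefficient sequence $(a_{F_n}(D))_n$ is admissible. The functions that have towers form a $\mathbb Z_{(p)}$-module $\mathcal T$.

**Proposition 6.** *We always have $\sigma(M)\delta_M\in\mathcal T$. Moreover, $\frac16\sigma(M)\delta_M\in\mathcal T$ in each of the following cases:*

1. *$p=3$ and $M$ has a prime factor $\equiv2\pmod3$;*
2. *$p=2$ and $M$ has a prime factor $\equiv3\pmod4$;*
3. *$p=2$ and $M$ is prime.*

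*Proof.* By Lemma 3, $(R_{p^n})$ is a tower for the constant function 1.

Next let $v$ be $\mathbb Z_{(p)}$-valued and balanced of level $M'\mid M$, where $M'$ has $i\ge1$ prime factors. We claim that
$$2^{i-1}v\in\mathcal T.\tag{8}$$
Choose $\Delta$ for $M'$ by Theorem C or Lemma 4, and put $\alpha=\chi(p)$. Proposition 5 gives $p$-integral forms $X_n$ with boundary $2^{i-1}v\kappa_{p^n}$. If $\alpha=\pm1$, put
$$F_0=X_0,\qquad F_n=\frac{pX_n-\alpha X_{n-1}}{p-\alpha}\quad(n\ge1).\tag{9}$$
These forms have the required boundaries, and $F_0-F_1=\frac p{p-\alpha}(X_0-X_1)$. For $p=2$ we also have $F_1-F_2\equiv X_0-X_1\pmod2$. So they form a tower.

If $\alpha=0$, then $p$ is odd. Proposition 5 at level $M'p$ gives a $p$-integral $Y$ with boundary $2^{i-1}v(1-\delta_p)/p$. Take $F_1=X_0-pY$, and $F_n=X_n$ for $n\ne1$. This proves (8).

Write $M=\ell_1\ell_2\cdots$, put $M_i=\ell_1\cdots\ell_i$, and let $v_i=\sigma(M_i)\delta_{M_i}$. Then $v_0=1$ and
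$$v_i-v_{i-1}=\sigma(M_{i-1})\big((\ell_i+1)\delta_{M_i}-\delta_{M_{i-1}}\big).$$
The last factor is balanced, and $\sigma(M_{i-1})\in2^{i-1}\mathbb Z_{(p)}$. So (8) proves the first assertion.

In cases 1 and 2, let $\ell=\ell_1$ be the given prime. Then $(\ell+1)/12\in\mathbb Z_{(p)}$, so $\frac16(v_i-v_{i-1})\in\mathcal T$ for $i\ge2$. It remains to treat
$$\frac{v_1}6=\frac{\ell+1}{12\ell}\big((\ell+1)\delta_\ell-1\big)+\frac{\ell+1}{12\ell}\big((\ell-1)\delta_\ell+1\big).$$
The first summand lies in $\mathcal T$ by (8). For the second, take
$$F_n=\frac{\ell+1}{12\ell}\big((\ell-1)R_{\ell p^n}+R_{p^n}\big).$$
By (3), the non-constant coefficients of $F_0$ and $F_1$ are $\sum_Qn_\ell(Q)/w_Q$ and $\sum_Qn_\ell(Q)r_p(Q)/w_Q$. If $w_Q=p$, then $n_\ell(Q)\in\{0,\ell+1\}$. So each $n_\ell(Q)/w_Q$ lies in $\mathbb Z_{(p)}$. The later $F_n$ are obtained from $F_1$ by $\pi_p$ and $V_p$. Admissibility follows from $r_p\equiv1\pmod p$ and $\frac12(1-r_2(Q))\equiv D\pmod2$.

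In case 3 we use quaternionic theta series, as [CDM1] do following Gross. Let $M=\ell$, and let $\mathcal R_n$ be an Eichler order of level $2^n$ in the definite quaternion algebra of discriminant $\ell$. Put
$$X_n=-\sum_{x\in\mathcal R_n}q^{\operatorname{nr}x}y^{\operatorname{tr}x}\in J(2^n\ell).$$
Its coefficients with $D<0$ are even, by the involution $x\mapsto\bar x$. The dual lattice of $\mathcal R_n$ meets $\mathbb Q$ in $\mathbb Z$. So the boundary of $X_n$ is given by the constant terms of the ordinary theta series of $\mathcal R_n$. These are the standard Gauss sums
$$\frac{(\ell+1)\delta_\ell(c)-1}\ell\cdot\frac{\gcd(c,2^n)}{2^n}.$$
Define $F_n$ by (9) with $\alpha=1$. For $D<0$, the coefficient sequences of $F_n/2$ are admissible, and so are those of $R_{2^n}/2$ by Lemma 3. Hence $\frac12(R_{2^n}+\ell F_n)$ is a tower for $\frac{\ell+1}2\delta_\ell$. ∎

*Proof of the upper bounds in Theorem A.* Fix $p$, and let $k=p^a$, where $a$ is the asserted upper bound for $\operatorname{ord}_p\mathsf c$.

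For each $s$ of order $M$ prime to $p$, up to conjugacy, we construct $k$-optimal forms $\phi_{su}$ of level $M\,o(u)$. Here $u$ runs over the $p$-elements of $C_G(s)$. The family will be invariant under conjugation in $C_G(s)$, and its coefficients on $P=P_s$ will lie in $\mathrm{Ch}_p(P)$.

It suffices to treat square-free $M$. Indeed, for general $s$, take the family belonging to a power of $s$ of order $\operatorname{rad}M$, restrict it to $C_G(s)$, and apply Lemma 1.

For $M=1$, use Lemma 3. Let $M>1$. If $x\delta_M$ has a tower $(F_n)$ and $k\in x\varepsilon(P)\mathbb Z_{(p)}$, take $\phi_{su}=(k/x)F_n$ for $o(u)=p^n$ and apply Lemma 2. By Proposition 6, this covers every case except
$$p=3,\qquad3\nmid\sigma(M),\qquad\varepsilon(P)\nmid k.$$
In this case, $9k$ is divisible by the 3-part of $|G|$. So $P$ is a Sylow subgroup of $G$ and $k=|P|/9$. The value of $k$ shows that $G$ is not exceptional. Hence $P$ contains an element $u_0$ of order 9.

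*A virtual character.* Put $C=C_G(s)$. Let $\mathcal B\subset\mathrm{Ch}(C)$ be the direct summand consisting of the virtual characters supported on $\{g:g^3=1\}$. It spans all class functions with that support. For $\xi\in\mathcal B$ we have $\xi(1)\equiv\xi(u_0)=0$ modulo a prime above 3. So $\xi\mapsto\xi(1)/3$ extends to an integer-valued linear form on $\mathrm{Ch}(C)$. This form is the pairing with a virtual character. After rescaling, we obtain $\lambda\in\mathrm{Ch}(C)\otimes\mathbb Z_{(3)}$ with $\lambda(1)=|P|/3$ and $\lambda=0$ on elements of order 3.

*A cusp form.* Put $v=\sigma(M)\delta_M-1$. Lemma 4(a) and Proposition 5 give 3-integral forms $X_n^\pm$ with boundary $v\kappa_{3^n}$, for each sign $\chi(3)=\pm1$. Listing values at $\operatorname{ord}_3c=0,1,\ge2$, we have
$$\kappa_1=(1,1,1),\qquad\kappa_3=(\pm\tfrac13,1,1),\qquad\kappa_9=(\tfrac19,\pm\tfrac13,1).$$
For $j=0,1$, put $Y_j=\frac12(X_{j+1}^+-X_{j+1}^-)$. Define
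$$\Psi_0=X_0^+,\qquad\Psi_1=\Psi_0-3Y_0,\qquad\Psi_2=\Psi_1-3Y_1,\qquad Y=X_2^+-Y_1-\Psi_2.$$
For $n\ge3$, take $\Psi_n$ from any tower for $v$. Then $\Psi_n$ has level $3^nM$ and boundary $v\delta_{3^n}$. The boundaries of $Y_0$ and $Y$ are $v\cdot(\frac13,0,0)$ and $v\cdot(\frac19,0,0)$. So $\Omega=Y_0-3Y$ lies in $S(9M)$.

For $o(u)=3^n$, set
$$\phi_{su}=\frac1{\sigma(M)}\Big(kR_{3^n}+k\Psi_n+\big(\lambda-\tfrac{|P|}31_0\big)(u)\,\Omega\Big).$$
The last term vanishes unless $n\ge2$. So this form is $k$-optimal of level $3^nM$.

The term $kR_{3^n}$ has coefficients in $\mathrm{Ch}_3(P)$ by Lemma 3. Expand $k\Psi_n$ by (5). By (4), every resulting term has coefficients in $\mathrm{Ch}_3(P)$, except possibly $\frac{|P|}31_0Y_0$. That term combines with the multiple of $\Omega$ to give $|P|1_0Y+\lambda\Omega$, whose coefficients also lie in $\mathrm{Ch}_3(P)$. This completes the construction.

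*Gluing.* By (Br), the resulting class function $g\mapsto\phi_g$ has coefficients in $\mathrm{Ch}(G)\otimes\mathcal O$. It can be written as a finite sum
$$\phi_g=kR_{o(g)}+\sum_if_i(g)\Omega_i.$$
Here $\Omega_i\in S(N_i)$ has integer coefficients, and $f_i\in\mathrm{Ch}(G)\otimes\mathbb Q(\zeta)$ is supported on elements of order $N_i$.

Apply to all multiplicities a $\mathbb Q$-linear map $\mathbb Q(\zeta)\to\mathbb Q$ that fixes 1 and sends $\mathcal O$ into $\mathbb Z_{(p)}$. The support conditions are preserved, since the indicator function of $o(g)=N_i$ lies in $\mathrm{Ch}(G)\otimes\mathbb Q$. Clearing a denominator $m$ prime to $p$ now gives an $mk$-optimal module. Hence $\operatorname{ord}_p\mathsf c\le a$. ∎

## 7. The lower bounds

We use class number relations in arithmetic progressions, in the spirit of [BRR].

**Proposition 7.** *Let $\phi=b\mathcal H+\psi$ with $b\in\mathbb Q$ and $\psi\in J(N)$.*

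*(a) If $a_\phi(D)\in\mathbb Z$ for all $D$ prime to $N$, then $b\in\mathbb Z$.*

*(b) If $N$ is odd and $a_\phi(D)\in\mathbb Z$ for all $D$, then $b\in2\mathbb Z$.*

*Proof.* Consider the Appell–Lerch sum, expanded for $|y|=1$:
$$\mathcal A=\sum_{j\in\mathbb Z}\frac{q^{j^2+j}y^{2j+1}}{(1-q^jy)^2}=\frac y{(1-y)^2}+\sum_{0<i<j}(j-i)q^{ij}(y^{i+j}+y^{-i-j}).$$
By [DMZ, §8.5], $\mathcal H-\frac12\mathcal A$ is a meromorphic Jacobi form of weight 2, index 1 and level 1. Its specialisations at roots of unity $y\ne1$ are modular forms of weight 2, by the computation in [EZ, Theorem 1.3]. Their boundedness at the cusps can be read from the first expression for $\mathcal A$. At $y=1$, the non-constant part is $\sum\sigma(n)q^n$, by the Kronecker–Hurwitz relation. This series becomes modular when restricted to a nonzero residue class of exponents.

Given $L$ and $r_0$, put
$$\Lambda(n)=\frac12\sum_\pm\ \sum_{\substack{ij=n,\ 0<i<j\\ i+j\equiv\pm r_0\ (L)}}(j-i).$$
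Averaging over $L$-th roots of unity shows that, if $L\nmid n_0$, then
$$f=\sum_{n\equiv n_0\,(L)}\Big(\sum_{r\equiv r_0\,(L)}a_\phi(r^2-4n)-b\Lambda(n)\Big)q^n\in M_2(\Gamma_1(NL^4)).$$

(a) Take $L=5N$, $r_0=3$ and $n_0=2$. Then $r^2-4n\equiv1\pmod N$, so the inner sums are integers. Thus $f$ has rational coefficients with bounded denominators. By Serre's theorem [Se2, §6], there is a prime $\ell\equiv1\pmod{2\operatorname{den}(b)NL^4}$ with $T_\ell f-2f\in\mathbb Z[[q]]$. The coefficient of $q^2$ gives $b(2\Lambda(2)-\Lambda(2\ell))\in\mathbb Z$. Since $\Lambda(2)=\frac12$ and $\Lambda(2\ell)=\frac32(\ell-1)$, we get $b\in\mathbb Z$.

(b) Suppose that $b$ is odd. Take $L=3$, $r_0=2$ and $n_0=1$. Recall that $\sigma(n)$ is odd exactly when $n$ is a square or twice a square. So for $n\equiv1\pmod3$, the integer $2\Lambda(n)$ is odd exactly when $n$ is an even square. Hence
$$2f\equiv g^4\pmod2,\qquad\text{where}\quad g=\sum_{n\equiv1\,(3)}\sum_{j\mid n}\Big(\frac j3\Big)q^n\in M_1(\Gamma_1(27)).$$
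On $X_1(81N)$ in characteristic 2 we get $g^4=\mathrm{Ha}^2\cdot\overline{2f}$, where $\mathrm{Ha}$ is the Hasse invariant. The zeros of $\mathrm{Ha}$ are simple, by Igusa's theorem. So $g/\mathrm{Ha}$ is a regular function, and hence constant. But its expansion is $q+\cdots$, a contradiction. ∎

*Proof of the lower bounds in Theorem A.* Let $(\phi_g)$ be a $k$-optimal module. For an irreducible character $\xi$, the series $|G|^{-1}\sum_g\overline{\xi(g)}\phi_g$ has integer coefficients. If $N$ is not square-free, then $a_{R_N}(D)=0$ for $D$ prime to $N$. So by (7), the coefficients of this series at $D$ prime to $|G|$ agree with those of an element of
$$12k\langle\beta,\xi\rangle\mathcal H+J(|G|).$$
Proposition 7(a) gives $12k\beta\in\mathrm{Ch}(G)$, that is, $\mathsf d\mid12k$. With §6, this proves (a).

For $s\in\Sigma_2$, apply the same argument to $\langle s\rangle$, using Proposition 7(b). It shows that $6k\beta$ is a virtual character of $\langle s\rangle$, so $\sigma(o(s))\mid6k$. This proves (c).

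It remains to treat exceptional groups in (b). Let a Sylow 3-subgroup $P$ of exponent 3 centralise an element $s$ of prime order $\ell\ne3$. We must show that $3k/|P|\in\mathbb Z_{(3)}$. For $\ell=2$ this follows from (1) and (a), so let $\ell>3$.

Let $\xi$ be a nontrivial character of $\langle s\rangle$. The series
$$F=\frac1{\ell|P|}\sum_{j\bmod\ell}\ \sum_{u\in P}\big(1-\overline{\xi(s^j)}\big)\phi_{s^ju}\in\mathbb J(3\ell)$$
is a difference of two multiplicity series for $\langle s\rangle\times P$, so it has integer coefficients. For $3\nmid c$, its boundary is $k\delta_\ell(c)/|P|$.

By (7) and Proposition 7, $F\in b\mathcal H+J(3\ell)$ with $b\in\mathbb Z$. By (7) and Lemma 3, the form $\frac19(R_1-R_3)\in\mathcal H+J(3)$ is 3-integral. Hence $F-\frac b9(R_1-R_3)$ is a 3-integral element of $J(3\ell)$. Let $h$ be its vector of theta coefficients. Its boundary for $3\nmid c$ is
$$v(c)=\frac{k\,\delta_\ell(c)}{|P|}-\frac b9.$$

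Lemma 4(a) and Proposition 5 give a 3-integral form in $J(2\ell)$ with boundary $v'$, where $v'(2\ell)=1$, $v'(2)=-1/\ell$, and $v'(c)=0$ for odd $c$. Let $h'$ be its vector of theta coefficients.

Let $\vartheta(\tau)=\theta(\tau)\cdot\theta(3\tau)$, the theta series of the hexagonal lattice. We use the classical weight one form
$$E(\tau)=\frac{\vartheta(\tau)+2\vartheta(2\tau)}3=\frac{\eta(2\tau)\eta(3\tau)^6}{\eta(\tau)^2\eta(6\tau)^3}\in1+q\mathbb Z[[q]].$$
The four products $\theta_r(\tau)\theta_{r'}(3\tau)$ are linearly independent. So the transformation law of $\vartheta$ implies that $h(\tau)\cdot h'(3\tau)$ has weight 3 and character $(\frac\cdot3)$ on $\Gamma_0(6\ell)$. Therefore
$$\Phi=\frac{h(\tau)\cdot h'(3\tau)}{E(\tau)}$$
is a 3-integral weakly holomorphic form of weight 2 on $\Gamma_0(6\ell)$. The residues of $\Phi\,dq/q$ at the cusps sum to zero.

At the cusps with denominator divisible by 3, the residues are the constant terms of $\Phi|W_m$ for $m\mid2\ell$. They lie in $\mathbb Z_{(3)}$, because Atkin–Lehner operators prime to 3 preserve 3-integrality [Co]. (To apply this, first clear the poles with a power of $\eta^{24}$.)

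Now let $x$ have denominator $c$ prime to 3. Then $t\,\vartheta(x+it)\to(\frac c3)/(\sqrt3\,c)$. It follows that $E/\vartheta$ tends to $-\frac13$ for even $c$, and to $\frac23$ for odd $c$. By (2),
$$\lim t^3\,h(x+it)\cdot h'(3x+3it)=\frac{v(c)v'(c)}{3c^2}\lim t\,\vartheta(x+it).$$
So $t^2\Phi(x+it)\to-v(c)v'(c)/c^2$, and the constant term of $\Phi$ at $x$ is $v(c)v'(c)$.

Only $c=2\ell$ and $c=2$ contribute. These cusps have widths $3$ and $3\ell$, so their residues add up to
$$3v(2\ell)-3v(2)=\frac{3k}{|P|}.$$
This number therefore lies in $\mathbb Z_{(3)}$, and Theorem A is proved. ∎

## 8. Proof of Corollary B

For a nontrivial $p$-group, (1) gives $\mathsf d=(p+1)\varepsilon(G)$. For $\mathbb Z/N$, it gives $\mathsf d=\iota(N)$. The exceptional case changes nothing when the Sylow 3-subgroup is cyclic. Parts 1 and 2 now follow by substitution in Theorem A.

In $SL_2(2^n)$, the centraliser of a non-identity element is elementary abelian of order $2^n$ or cyclic of order $2^n\pm1$. This gives the odd part, and the lower bound for the 2-part. For the upper bound, only elements with $\nu(s)=0$ need attention. If $o(s)$ has $i\ge2$ prime factors, such an element contributes $i$. But $5\cdot13^{i-1}\le2^n+1$ gives $i\le n-3$, which is the contribution of $s=1$.

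Part 4 is read from the element orders and centraliser orders in [ATLAS]. None of these groups is exceptional. For $M_{11}$, whose Sylow 2-subgroup is semidihedral, both bounds in (c) are attained at elements of order 3. For the other groups, both are attained at $s=1$. ∎

## References

- [AE] C. Alfes, S. Ehlen, *Twisted traces of CM values of weak Maass forms*, J. Number Theory 133 (2013).
- [ATLAS] J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, *Atlas of Finite Groups*, Oxford, 1985.
- [Be] Y. Berkovich, *Groups of Prime Power Order*, vol. 1, de Gruyter, 2008.
- [BRR] O. Beckwith, M. Raum, O. Richter, *Congruences of Hurwitz class numbers on square classes*, arXiv:2203.11273.
- [CDM1] M. Cheng, J. Duncan, M. Mertens, *Class numbers, cyclic simple groups, and arithmetic*, J. London Math. Soc. 108 (2023), 238–272.
- [CDM2] M. Cheng, J. Duncan, M. Mertens, *Class numbers, congruent numbers and umbral moonshine*, J. Number Theory 277 (2025), 201–235.
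- [Co] B. Conrad, appendix to K. Prasanna, *Arithmetic properties of the Shimura–Shintani–Waldspurger correspondence*, Invent. Math. 176 (2009).
- [DMZ] A. Dabholkar, S. Murthy, D. Zagier, *Quantum black holes, wall crossing, and mock modular forms*, arXiv:1208.4074.
- [DT] F. Diamond, R. Taylor, *Non-optimal levels of mod $l$ modular representations*, Invent. Math. 115 (1994).
- [EZ] M. Eichler, D. Zagier, *The Theory of Jacobi Forms*, Birkhäuser, 1985.
- [FKR] N. Fakhruddin, C. Khare, R. Ramakrishna, *Quantitative level lowering for Galois representations*, arXiv:1910.07319.
- [FM] J. Funke, J. Millson, *Spectacle cycles with coefficients and modular forms of half-integral weight*, in Arithmetic Geometry and Automorphic Forms, 2011.
- [He] E. Hecke, *Theorie der Eisensteinschen Reihen höherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik*, Abh. Math. Sem. Hamburg 5 (1927).
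- [Kh] C. Khare, *On isomorphisms between deformation rings and Hecke rings*, Invent. Math. 154 (2003).
- [NH] J. Nakagawa, K. Horie, *Elliptic curves with no rational points*, Proc. Amer. Math. Soc. 104 (1988).
- [Po] A. Popa, *On the trace formula for Hecke operators on congruence subgroups, II*, arXiv:1706.02691.
- [Ra] R. Ramakrishna, *Deforming Galois representations and the conjectures of Serre and Fontaine–Mazur*, Ann. of Math. 156 (2002).
- [Se1] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.
- [Se2] J.-P. Serre, *Divisibilité de certaines fonctions arithmétiques*, Enseign. Math. 22 (1976).
- [Sh] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).
- [Shi] T. Shintani, *On construction of holomorphic cusp forms of half integral weight*, Nagoya Math. J. 58 (1975).
- [Wi] A. Wiles, *On class groups of imaginary quadratic fields*, J. London Math. Soc. 92 (2015).
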